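\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=6in, textheight=8.5in, centering]{geometry}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolicity of asymmetric lemon billiards]
{A short proof of the hyperbolicity of asymmetric lemon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical constructions of chaotic billiards keep focusing arcs far from
one another. Nevertheless, Bunimovich, Zhang and Zhang proved that the convex
table bounded by a major arc of the unit circle and an arc of radius $R$
generates a hyperbolic billiard if the common chord is shorter than $1$ and
$R$ is large. We give a short, self-contained proof of this theorem and show
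that $R\ge 20$ suffices. The proof uses one product of five shears and three
consequences of the law of reflection. It applies without change to every
major arc.
\end{abstract}

\maketitle

\section{Introduction}

In a planar billiard a particle travels along straight lines inside a table
$Q$ and is reflected elastically at $\partial Q$. Sina\v{\i} \cite{Si70}
showed that a dispersing boundary makes this motion chaotic. Bunimovich
\cite{Bu74,Bu79} found that focusing arcs can have the same effect, provided
that a focused beam has room to spread out again. A disk with a cap cut off
along a chord is one of the earliest examples. General forms of this
\emph{defocusing mechanism} are described in \cite{Woj86,Do91,CM06}.

Replacing the chord by an arc of a large circle gives an \emph{asymmetric
lemon}, that is, the intersection of two disks of different radii. These
tables were introduced and studied numerically in \cite{CMZZ}, following the
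symmetric lemons of \cite{HeTo}. Each of the two disks contains the whole
table, so the usual defocusing criteria do not apply.

Hyperbolicity was first proved by Bunimovich, Zhang and Zhang \cite{BZZ}, for
chords shorter than the smaller radius, through a case analysis of continued
fractions. Jin and Zhang \cite{JZ} extended the result to all major arcs by
estimating the entries of the tangent map. For a narrower range of
parameters, Fan and Hasselblatt obtained uniform hyperbolicity of a return
map \cite{FH1} and ergodicity \cite{FH2}. The proofs in \cite{BZZ,JZ,FH1} all
single out the orbits that nearly graze the larger circle, locate them in a
small neighborhood of the chord, and estimate them separately. Flatness of
the second arc is not enough by itself: Grigo \cite{Gr} constructed stable
periodic orbits when it is replaced by other nearly flat curves.

The proof given here treats grazing and non-grazing orbits together. It rests
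on two observations. First, the entries of the derivative of a return map
are, up to positive factors, the values of a single function $kst-s-t$ at the
four corners of a rectangle. Second, every series of reflections on the major
arc visits the semicircle opposite to the chord. If the return map is based
on that semicircle, the law of reflection shows directly that the function
has no zero in the rectangle.

Several ingredients come from earlier work. The cone criterion is due to
Wojtkowski \cite{Woj85}. Placing the section inside a series of reflections,
rather than at its beginning, is an idea of \cite{BZZ}. The invariant
quadrant and the pattern of signs (negative for one reflection on the larger
circle, positive for several) are those of \cite{JZ}, where the use of one
extra reflection on each side of a grazing passage also appears. The analogy
with linked twist maps, which Lemma \ref{shear} makes explicit, is pointed
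out in \cite{FH1}. No result of \cite{BZZ,JZ,FH1} is used below.

\subsection{Main results}
Let $D_1$ and $D_R$ be disks of radii $1$ and $R>1$ whose centers are at
distance $b\in(R-1,R)$, and let $Q(b,R)=D_1\cap D_R$. Its boundary consists
of two arcs $\Gamma_1\subset\partial D_1$ and $\Gamma_R\subset\partial D_R$,
which meet at the corners $A$ and $B$. A billiard is called \emph{hyperbolic}
if its map has a positive Lyapunov exponent almost everywhere.

We prove both theorems of \cite{BZZ} and keep their numbering. The first is
conditional. Its assumptions are recalled in \S\ref{provehyper}.

\begin{thm}\label{hyper}
Assumptions \textbf{(A0)}--\textbf{(A3)} imply that the billiard in $Q(b,R)$
is hyperbolic.
\end{thm}

The second is the main theorem. Fix the arc $\Gamma_1$, and write $Q(R)$ for
the table obtained by joining its endpoints by an arc of radius $R$.

\begin{thm}\label{main}
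Let $\Gamma_1$ be any major arc of the unit circle, with endpoints $A\neq B$,
and let $c=(1-|AB|^2/4)^{1/2}>0$ be the distance from its center to the chord
$AB$. The billiard in $Q(R)$ is hyperbolic whenever
\[
R\ge R_\ast:=\max\{20,\ 1+2/c\}.
\]
In particular, if $|AB|<1$, it is hyperbolic for every $R\ge 20$.
\end{thm}

Theorem \ref{main} is proved in \S\ref{provemain}. Its proof does not use
Theorem \ref{hyper}, so \S\ref{provehyper} may be skipped.

\begin{remark}
Theorem 2 of \cite{BZZ} is the case $|AB|<1$ with an unspecified $R_\ast$.
The threshold in \cite[Theorem 1.1]{JZ} is at least $1773.7$, and it tends to
infinity as $|AB|\to0$. Here $R_\ast=20$ for all $|AB|\le 1.98$. We do not
claim that this is optimal. It is conjectured in \cite{BZZ} that for a major
arc it is enough for the center of $D_R$ to lie outside the table.
\end{remark}

\begin{center}
Notation (see Section \ref{tangent})

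\smallskip
\begin{tabular}{l p{4.4in}}
$\cF$, $F$ & the billiard map and its first return map to a section $M$;\\
$h$ & the horizontal coordinate of a point or vector ($AB$ is vertical);\\
$n$ & the number of reflections on $\Gamma_R$ between $x$ and $Fx$;\\
$d_0,d_1,d_2$ & the half-chords of the orbit in $D_1$, in $D_R$, and again in $D_1$;\\
$\tau_0,\tau_1$ & the lengths of the flights to and from $\Gamma_R$;\\
$a_0,a_2$ & $b$ times the horizontal speeds of these two flights.
\end{tabular}
\end{center}

\section{Preliminaries for billiards bounded by circular arcs}

A point $x=(\phi,\theta)$ of the phase space $\cM$ describes a reflection on
an arc with center $C$ and radius $\rho$. It takes place at
$P=C+\rho(\cos\phi,\sin\phi)$, and $\theta\in(0,\pi)$ is the angle from the
counterclockwise tangent to the outgoing unit velocity. Put
$d=d(x)=\rho\sin\theta$. The incoming and outgoing lines both cut chords of
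length $2d$ from the full circle. If $\nu=(P-C)/\rho$ is the outer normal,
the law of reflection is
\begin{equation}\label{law}
v\longmapsto v-\frac{2d}{\rho}\,\nu .
\end{equation}

We use the following standard facts \cite[Chapter 2 and \S3.1]{CM06}. The
billiard map $\cF$ preserves the probability measure $\mu$ with density
proportional to $\rho\sin\theta$. Almost every orbit avoids the corners and
is defined for all times. The Lyapunov exponent
$\chi^+(x)=\lim_{j\to\infty}\frac1j\log\|D_x\cF^j\|$ exists almost everywhere
and is $\cF$-invariant.

We give a tangent vector $V=(\delta\phi,\delta\theta)$ the coordinates
\begin{equation}\label{coord}
\xi=\delta\phi,\qquad \eta=d\cdot\delta\theta ,
\end{equation}
and we write
\[
U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
The usual formula for $D\cF$ then factors into three shears.

\begin{lem}\label{shear}
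Suppose that the flight from $x$ to $x'=\cF x$ has velocity $v$ and length
$\tau$, and mark the data of $x'$ by primes. In the coordinates \eqref{coord},
\[
D_x\cF=U(1/d')\,L(-a)\,U(1/d),\qquad\text{where}\quad
a=\langle C-C',v\rangle=d+d'-\tau .
\]
In particular, $a=0$ if both reflections are on the same arc.
\end{lem}

\begin{proof}
Write $v=(\cos\omega,\sin\omega)$. We have $\det(P-C,v)=\rho\cos\theta$,
$\det(P'-C',v)=\rho'\cos\theta'$ and $P'-P=\tau v$. Thus
\[
\omega=\phi+\tfrac\pi2+\theta,\qquad
\rho'\cos\theta'=\rho\cos\theta+\det(C-C',v),\qquad
\phi'=\omega-\tfrac\pi2+\theta' .
\]
Differentiating these relations gives $\delta\omega=\xi+\eta/d$,
$\eta'=\eta-a\,\delta\omega$ and $\xi'=\delta\omega+\eta'/d'$, which are the
three shears. Finally,
$a=\langle C-P,v\rangle+\langle P-P',v\rangle+\langle P'-C',v\rangle=d-\tau+d'$.
\end{proof}

We need the simplest case of Wojtkowski's criterion, and include its proof.

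\begin{pro}[\cite{Woj85}]\label{cone}
Let $M\subset\cM$ be a measurable set visited by almost every orbit, and let
$F$ be the first return map to $M$. Let $(\xi,\eta)$ be measurable linear
coordinates on the tangent spaces over $M$ such that
$|\xi\eta|\le \mathrm{const}\cdot\|V\|^2$. Suppose that for almost every
$x\in M$ the matrix of $D_xF$ has determinant $1$, and that its entries are
either all positive or all negative. Then $\chi^+>0$ almost everywhere on
$\cM$.
\end{pro}

\begin{proof}
Write $D_xF=\pm\left(\begin{smallmatrix}p&q\\r&w\end{smallmatrix}\right)$
with $p,q,r,w>0$. If $\xi\eta>0$, then
\[
(p\xi+q\eta)(r\xi+w\eta)\ge(pw+qr)\,\xi\eta=(1+2qr)\,\xi\eta .
\]
Set $g=\min\{1,\log(1+2qr)\}$ on $M$ and $g=0$ elsewhere, and let $\bar g$ be
the Birkhoff average of $g$ under $\cF$. Iterating the inequality along the
returns to $M$ gives $2\chi^+\ge\bar g$ almost everywhere on $M$. The set
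$Z=\{\bar g=0\}$ is invariant, so $\int_Zg\,d\mu=\int_Z\bar g\,d\mu=0$. Since
$g>0$ on $M$, we get $\mu(Z\cap M)=0$. Hence $\chi^+>0$ almost everywhere on
$M$, and by invariance almost everywhere on $\cM$.
\end{proof}

\section{Tangent maps for asymmetric lemon billiards}\label{tangent}

Place the center of $D_1$ at the origin and the center of $D_R$ at
$O_R=(-b,0)$. Let $h$ denote the first coordinate of a point or a vector, and
define $c$ by $R^2=b^2+2bc+1$. Then
\[
|P-O_R|^2-R^2=|P|^2-1+2b\,(h(P)-c).
\]
So the corners lie on the line $h=c$, and away from the corners
\begin{equation}\label{sides}
h<c\ \text{ on }\Gamma_1,\qquad h>c\ \text{ on }\Gamma_R .
\end{equation}
The arc $\Gamma_1$ is major exactly when $c>0$. For the tables of Theorem
\ref{main} we have $0<c<1$, so $b^2<R^2<(b+1)^2$, and the standing assumption
$R-1<b<R$ holds.

A \emph{run} is a maximal series of consecutive reflections on one arc.
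Within a run, $\theta$ and $d$ are constant and $\phi$ advances by $2\theta$.
The run is therefore finite unless $\theta/\pi$ is rational. We discard the
null set of orbits that meet a corner or contain an infinite run. Every
remaining orbit alternates between finite runs on $\Gamma_1$ and on
$\Gamma_R$.

\subsection{The induced map}
A \emph{section} is a measurable set $M\subset\cM$ consisting of exactly one
reflection from each run on $\Gamma_1$. Let $F$ be the first return map to a
section. The orbit of $x\in M$ makes $i_0\ge0$ further reflections on
$\Gamma_1$ and flies to $\Gamma_R$. There it makes $n\ge1$ reflections, flies
back, and makes $i_2\ge0$ reflections on $\Gamma_1$ before the reflection
$Fx$.

Let $d_0,d_1,d_2$ be the values of $d$ on these three runs. Let
$\tau_0,\tau_1$ be the lengths, and $v,v'$ the velocities, of the flights to
and from $\Gamma_R$. The numbers $a$ of Lemma \ref{shear} for these two
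flights are
\begin{equation}\label{a}
a_0=b\,h(v)=d_0+d_1-\tau_0,\qquad a_2=-b\,h(v')=d_1+d_2-\tau_1 .
\end{equation}
Both are positive by \eqref{sides}. Each flight is a proper part of a chord
of $D_R$ of length $2d_1$, so
\begin{equation}\label{tau}
\tau_0<2d_1,\qquad \tau_1<2d_1 .
\end{equation}

Put $k=2n/d_1$, $e_0=d_0/(2i_0+1)$ and $e_2=d_2/(2i_2+1)$. Consecutive shears
$U$ add up, so Lemma \ref{shear} gives
\begin{equation}\label{five}
D_xF=U(1/e_2)\,L(-a_2)\,U(k)\,L(-a_0)\,U(1/e_0).
\end{equation}
This matrix has determinant $1$. Define
\[
f(s,t)=kst-s-t,\qquad \Pi=[a_0-e_0,\,a_0]\times[a_2-e_2,\,a_2].
\]

\begin{lem}\label{corners}
For any $e_0,e_2>0$, the entries of the product \eqref{five} are positive
multiples of the values of $f$ at the four corners of $\Pi$.
\end{lem}

\begin{proof}
Multiplying out the last four factors, we get
\begin{equation}\label{four}
L(-a_2)\,U(k)\,L(-a_0)\,U(1/e_0)=
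\begin{pmatrix}
1-ka_0&\bigl(1-k(a_0-e_0)\bigr)/e_0\\[2pt]
f(a_0,a_2)&f(a_0-e_0,a_2)/e_0
\end{pmatrix}.
\end{equation}
The factor $U(1/e_2)$ keeps the second row. Since
$f(s,a_2)+e_2(1-ks)=f(s,a_2-e_2)$, it changes the entries of the first row
to $f(a_0,a_2-e_2)/e_2$ and $f(a_0-e_0,a_2-e_2)/(e_0e_2)$.
\end{proof}

\subsection{Reflections on the larger circle}
Let $\lambda=1-1/R$.

\begin{lem}\label{large}
\textup{(a)} We always have $2n\lambda d_1<a_0+a_2<2nd_1$.

\textup{(b)} If $n\ge2$, then $a_0>\lambda d_1$ and $a_2>\lambda d_1$.
\end{lem}

\begin{proof}
(a) Let $\nu$ be the outer normal at a reflection point $P\in\Gamma_R$. Then
$b\,h(\nu)\le b<R$. Also
$b\,h(\nu)=\langle -O_R,\nu\rangle=R-\langle P,\nu\rangle>R-1$, because
$|P|<1$. By \eqref{law}, each reflection on $\Gamma_R$ therefore lowers $b$
times the horizontal velocity by an amount in $(2\lambda d_1,2d_1)$. The $n$
reflections together lower it from $a_0$ to $-a_2$.

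(b) Let $P$ be the first reflection point on $\Gamma_R$, and let $u$ be the
velocity after this reflection. We have $P-\tau_0v\in\Gamma_1$ and
$P+2d_1u\in\Gamma_R$. Since $h(v)>0$, \eqref{tau} and \eqref{sides} give
\[
h(P-2d_1v)<h(P-\tau_0v)<c<h(P+2d_1u).
\]
Hence $-h(u)<h(v)$, and $2a_0>b\,(h(v)-h(u))>2\lambda d_1$ by the proof of
(a). Reversing time gives the bound for $a_2$.
\end{proof}

\section{Hyperbolicity of asymmetric lemon billiards}

By Proposition \ref{cone} and Lemma \ref{corners}, the billiard is hyperbolic
as soon as there is a section such that, for almost every $x\in M$, the
function $f$ is positive on $\Pi$ or negative on $\Pi$. For $n=1$ there is a
simple test.

\begin{lem}\label{one}
If $n=1$, $s\le a_0$, $t\le a_2$ and $s+t>0$, then $f(s,t)<0$.
\end{lem}

\begin{proof}
By Lemma \ref{large}(a) we have $0<s+t<2d_1$. Hence
$kst=2st/d_1\le(s+t)^2/(2d_1)<s+t$.
\end{proof}

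\subsection{The assumptions and the proof of Theorem \ref{hyper}}\label{provehyper}
The section used in \cite{BZZ} takes, from a run whose reflections are
numbered $0,\dots,j$, the reflection numbered $\lceil j/2\rceil$. In this
subsection only, put $e_0=d_0/(2i_0+2)$ and, if $i_2\ge1$, put
$e_2=d_2/(2i_2)$. The number called $i_1$ in \cite{BZZ} is $n-1$. The
assumptions read as follows, with $x$ ranging over this section.
\begin{itemize}
\item[\textbf{(A0)}] $\max\{R-1,1\}<b<R$.
\item[\textbf{(A1)}] If $n\ge2$, then $i_0,i_2\ge1$,
$\tau_0<d_0-e_0+\frac{n-1}{n}d_1$ and $\tau_1<d_2-e_2+\frac{n-1}{n}d_1$.
\item[\textbf{(A2)}] If $n=1$ and $i_2\ge1$, then $2e_0<d_1$ and
$\tau_0+\tau_1<d_0-e_0+d_1+d_2-e_2$.
\item[\textbf{(A3)}] If $n=1$ and $i_2=0$, then $\tau_0\le d_1/2$.
\end{itemize}

We apply Proposition \ref{cone} in the coordinates
$(\xi-\eta/d,\eta)=(\delta\phi-\delta\theta,\,d\cdot\delta\theta)$. This
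change multiplies the matrix of $D_xF$ by $U(-1/d_2)$ on the left and by
$U(1/d_0)$ on the right. With the present $e_0$ and $e_2$, the new matrix is
\eqref{five} if $i_2\ge1$ and \eqref{four} if $i_2=0$. We rewrite the
assumptions by means of \eqref{a}.

In the case (A1) we have $s,t>d_1/n=2/k$ on $\Pi$, so
$f=st\,(k-1/s-1/t)>0$ there. In the case (A2) we have $s+t>d_1$ on $\Pi$, so
$f<0$ there by Lemma \ref{one}. In the case (A3) we have
$a_0-e_0>d_1-\tau_0\ge1/k$. Then the first row of \eqref{four} is negative,
and the second row is negative by Lemma \ref{one}. In each case the four
entries have the same sign, which proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}\label{provemain}
The hypothesis $R\ge R_\ast$ gives $\lambda\ge0.95$ and $bc>(R-1)c\ge2$.

\smallskip
\noindent\textbf{Step 1: the section.}
By \eqref{sides}, the horizontal velocity is negative just before a run on
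$\Gamma_1$ and positive just after it. By \eqref{law}, a reflection at
$P\in\Gamma_1$ changes it by $-2d\,h(P)$. So every run on $\Gamma_1$ contains
a reflection with $h(P)<0$. Let $M$ consist of the first such reflection of
each run. We use the notation of Section \ref{tangent} for this section; in
particular $e_j=d_j/(2i_j+1)$ for $j=0,2$.

\smallskip
\noindent\textbf{Step 2: the rectangle.} We claim that
\begin{equation}\label{key}
3e_0<a_0+d_1,\qquad 3e_2<a_2+d_1 .
\end{equation}
If $i_0\ge1$, then \eqref{a} and \eqref{tau} give
$a_0+d_1=d_0+2d_1-\tau_0>d_0\ge3e_0$. If $i_0=0$, then the flight to
$\Gamma_R$ starts in $\{h<0\}$ and ends in $\{h>c\}$, so
$a_0\tau_0=b\,h(\tau_0v)>bc>2$. Since $e_0=d_0\le1$, we get from \eqref{a}
\[
a_0+d_1=2a_0+\tau_0-d_0\ge2\sqrt{2a_0\tau_0}-1>3\ge3e_0 .
\]
The reflection $Fx$ also takes place in $\{h<0\}$, so the same argument with
time reversed gives the second inequality of \eqref{key}. Consequently, by
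\eqref{key} and Lemma \ref{large}(a), every $(s,t)\in\Pi$ satisfies
\begin{equation}\label{st}
s>\frac{2a_0-d_1}{3},\qquad t>\frac{2a_2-d_1}{3},\qquad
s+t>\frac{3.8\,n-2}{3}\,d_1 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the sign of $f$.}
Let $(s,t)\in\Pi$. If $n=1$, then $s+t>0$ by \eqref{st}, and $f(s,t)<0$ by
Lemma \ref{one}. If $n\ge2$, then \eqref{st} and Lemma \ref{large}(b) give
$s,t>0.3\,d_1$ and $s+t>1.8\,d_1$. Therefore
\[
f(s,t)\ge\frac{4st}{d_1}-s-t
=\frac{4}{d_1}\,(s-0.3\,d_1)(t-0.3\,d_1)+0.2\,(s+t-1.8\,d_1)>0 .
\]

By Lemma \ref{corners}, the entries of $D_xF$ are all negative when $n=1$ and
all positive when $n\ge2$. Proposition \ref{cone} now shows that the billiard
in $Q(R)$ is hyperbolic. \qed

\end{document}
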